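\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\dotcup}{\mathbin{\dot\cup}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{On Isolated Vertices and Finitely Many Homomorphism Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Lov\'asz, a graph $G$ can be recovered from the numbers
$\hom(F,G)$ of homomorphisms into it. Chen, Flum, Liu, and Xun proved that no
fixed finite set of these numbers tells whether $G$ has an isolated vertex. We
prove their theorem in two short paragraphs. Take a clique on each odd subset
of $\{1,\ldots,m\}$, and compare the disjoint union of these cliques with the
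one obtained from the even subsets. Only the first graph has isolated vertices.
A homomorphism from a graph with fewer than $m$ vertices leaves some number
unused, and inserting or deleting this number turns homomorphisms into one
graph into homomorphisms into the other.

The same bijection settles planarity and $\ell$-colorability. We also give a
short proof, without the Lov\'asz Cancellation Law, that three \emph{adaptive}
homomorphism counts identify every graph.
\end{abstract}

\section{Introduction}

Lov\'asz~\cite{lov67} showed in 1967 that two graphs receiving the same number
of homomorphisms from every graph are isomorphic. So every property of a graph
$G$ is encoded in the infinitely many numbers $\hom(F,G)$. For some properties
finitely many of them, chosen independently of $G$, already suffice. For
instance, $G$ contains a triangle exactly if $\hom(K_3,G)>0$. Chen, Flum, Liu,
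and Xun~\cite{cflx} say that such a property has a \emph{hom algorithm}. The
notion has since been studied for arbitrary relational
structures~\cite{cdkw,ckk}.

In~\cite{cflx} a hom algorithm is given for every Boolean combination of
universal first-order sentences. The main negative result there shows that one
quantifier alternation is already too much:
\begin{itemize}
\item[--] the class of graphs without isolated vertices, i.e., of the models of
$\forall x\exists y\,Exy$, has no hom algorithm~\cite[Theorem~6.1]{cflx}.
\end{itemize}
The proof first reduces the problem to embeddings of connected graphs. It then
singles out ``expressive'' graphs by a recursive rank condition, and shows by
linear algebra and an asymptotic estimate that there are infinitely many of
them. Finally it builds a counterexample by induction on the number of queries.

A second proof is contained in work of Roberson~\cite[Section~4]{rob}. He
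obtains the stronger statement that even all graphs of a given bounded degree
together cannot separate connected graphs from graphs with an isolated vertex.
To this end he uses a construction in the style of Cai, F\"urer, and
Immerman~\cite{cfi} and describes the homomorphisms into the resulting graphs by
linear systems over $\mathbb Z_2$. By duality he characterizes the
distinguishing graphs in terms of weak oddomorphisms, and then he specializes to
stars.

Related examples occur in graph reconstruction. Manvel~\cite{man} (see also the
survey~\cite{kw}) used forests of stars with binomial multiplicities to obtain
graphs with different degrees but the same numbers of small induced subgraphs.
Such forests can serve as counterexamples here too, after one has verified the
subgraph counts and translated them into homomorphism counts. Alternating sums
of subgraphs that are invisible to small graphs also appear in the recent
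algebraic theory of~\cite{dmrssz}.

\subsection*{Our contributions}

In Section~\ref{sec:isol} we prove the theorem on isolated vertices by writing
down two disjoint unions of cliques and one bijection. The proof uses no
auxiliary result, no linear algebra, no induction, and no reduction to connected
graphs, and it never evaluates a count. It applies at once to all four kinds of
morphism counts considered in~\cite{cflx}.

The device of switching an unused element is not new. It is the textbook
involution behind inclusion--exclusion, and odd and even subsets also underlie
the constructions of~\cite{cfi,rob}. Our contribution is the observation that
for cliques this device is the entire proof. We do not claim Roberson's
strengthening to bounded degree.

The remaining sections, on which Section~\ref{sec:isol} does not depend, shorten
two further proofs of~\cite{cflx}. In Section~\ref{sec:her} we replace the
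clique by an arbitrary graph and obtain the negative results on planarity and
colorability. In Section~\ref{sec:ada} we reprove that three adaptive counts
determine the isomorphism type of a graph.

\section{Preliminaries}\label{sec:prel}

Graphs are finite, simple, and undirected, and they have at least one vertex.
Classes of graphs are closed under isomorphism. We write $[m]$ for
$\{1,\ldots,m\}$ and $S\sd T$ for the symmetric difference of sets. The clique
and the cycle with $n$ vertices are $K_n$ and $C_n$. The disjoint union of $G$
and $H$ is $G\dotcup H$, and that of $t$ copies of $G$ is $tG$.

A map $h:V(F)\to V(G)$ is a \emph{homomorphism} if it sends adjacent vertices to
adjacent vertices, and $\hom(F,G)$ is the number of such maps. An injective
homomorphism is an \emph{embedding}. A homomorphism or embedding is
\emph{strong} if it also sends non-adjacent vertices to non-adjacent vertices.
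We say that $F$ \emph{distinguishes} $G$ and $H$ if $\hom(F,G)\ne\hom(F,H)$.

\begin{defn}[\cite{cflx}]
A \emph{hom algorithm} for a class $\cls C$ is given by graphs $F_1,\ldots,F_k$
and an arbitrary set $X\subseteq\mathbb N^k$ with
\[
\cls C=\big\{G \;\big|\; (\hom(F_1,G),\ldots,\hom(F_k,G))\in X\big\}.
\]
Instead of homomorphisms one may count embeddings, strong homomorphisms, or
strong embeddings. An algorithm of any of these four types is a \emph{query
algorithm}.
\end{defn}

Thus, to rule out query algorithms for $\cls C$, it is enough to find for any
$F_1,\ldots,F_k$ a graph in $\cls C$ and a graph outside $\cls C$ on which all
the counts agree.

\section{Isolated vertices escape every query algorithm}\label{sec:isol}

\begin{theo}\label{thm:isol}
No query algorithm decides whether a graph has an isolated vertex. That is, for
all graphs $F_1,\ldots,F_k$ there are a graph $G$ with an isolated vertex and a
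graph $H$ without one such that
\[
\hom(F_r,G)=\hom(F_r,H)\qquad\text{for all } r\in[k],
\]
and likewise for embeddings, strong homomorphisms, and strong embeddings.
\end{theo}

\begin{proof}
Choose $m$ greater than all $|V(F_r)|$. Let $G$ be the disjoint union of the
cliques on the subsets of $[m]$ of odd size, and let $H$ be that of the cliques
on the non-empty subsets of even size. We write $(S,i)$ for the vertex $i\in S$
of the clique on $S$. So $(S,i)$ and $(S',i')$ are adjacent exactly if $S=S'$
and $i\ne i'$. The vertex $(\{1\},1)$ is isolated in $G$, whereas each clique of
$H$ has at least two vertices.

Let $h:v\mapsto(S_v,i_v)$ be a homomorphism from $F_r$ to one of $G$ and $H$.
Since $|V(F_r)|<m$, there is a least $j\in[m]$ different from all the $i_v$. Put
\[
h^*(v):=\big(S_v\sd\{j\},\,i_v\big).
\]
The set $S_v\sd\{j\}$ still contains $i_v$ and has the opposite parity, so $h^*$
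maps into the other graph. As $S\mapsto S\sd\{j\}$ is injective, $h^*(u)$ and
$h^*(v)$ are adjacent (equal) exactly if $h(u)$ and $h(v)$ are adjacent (equal).
Hence $h^*$ is a homomorphism, and it is injective or strong whenever $h$ is.
The $i_v$ have not changed, so $h^*$ leads to the same $j$, and $h^{**}=h$.
Therefore $h\mapsto h^*$ is a bijection between the morphisms of each type from
$F_r$ to $G$ and those from $F_r$ to $H$.
\end{proof}

\begin{rem}
For $m=3$ the two graphs are $3K_1\dotcup K_3$ and $3K_2$, and for $m=4$ they
are $4K_1\dotcup 4K_3$ and $6K_2\dotcup K_4$. In general both have $m2^{m-2}$
vertices. For a connected $F$ with fewer than $m$ vertices, the equality
$\hom(F,G)=\hom(F,H)$ is the classical identity
\[
\sum_{s=1}^m(-1)^s\binom ms\hom(F,K_s)=0
\]
for the chromatic polynomial of $F$.
\end{rem}

\section{Planarity, colorability, and other hereditary classes}\label{sec:her}

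The bijection of the previous section does not depend on the graph on $[m]$
being complete. Call $B$ an \emph{obstruction} for a class $\cls C$ if
$B\notin\cls C$ but every proper induced subgraph of $B$ is in $\cls C$.

\begin{theo}\label{thm:her}
Let $\cls C$ be closed under induced subgraphs and disjoint unions. If $\cls C$
has arbitrarily large obstructions, then it has no query algorithm.
\end{theo}

\begin{proof}
Given $F_1,\ldots,F_k$, take an obstruction $B$ with $V(B)=[m]$, where $m$ is
greater than all $|V(F_r)|$. Define $G$ and $H$ as before, with the subgraph of
$B$ induced on $S$ in place of the clique on $S$. Now $(S,i)$ and $(S',i')$ are
adjacent exactly if $S=S'$ and $ii'\in E(B)$. The second paragraph of the proof
of Theorem~\ref{thm:isol} applies word for word, so all counts agree on $G$
and~$H$. One of the two graphs contains $B$ as an induced subgraph (take
$S=[m]$) and hence is not in~$\cls C$. The other is a disjoint union of proper
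induced subgraphs of $B$ and hence is in $\cls C$.
\end{proof}

Conversely, if such a class has only finitely many obstructions up to
isomorphism, then counting their strong embeddings decides it, as observed
in~\cite[Lemma~4.1]{cflx}.

\begin{cor}[{\cite[Theorem~5.2]{cflx}}]
Neither planarity nor, for any $\ell\ge2$, $\ell$-colorability has a query
algorithm.
\end{cor}

\begin{proof}
Both classes have the required closure properties. Every subdivision of $K_5$ is
an obstruction for planarity. For $\ell$-colorability, join each vertex of an
odd cycle to $\ell-2$ new, pairwise adjacent vertices. This graph needs $\ell+1$
colors, and $\ell$ colors suffice once any vertex is deleted.
\end{proof}

\section{Three adaptive counts}\label{sec:ada}

In an \emph{adaptive} hom algorithm each graph queried may depend on the earlier
answers. Since $\hom(K_1,G)=|V(G)|$, the next theorem shows that three adaptive
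counts identify $G$, and hence decide any class of graphs. That two counts do
not suffice has a short proof in~\cite[Section~8]{cflx}, which we do not
revisit.

\begin{theo}[{\cite[Theorem~8.3]{cflx}}]\label{thm:ada}
For each $n\ge1$ there are graphs $F_1(n)$ and $F_2(n)$ such that any two
non-isomorphic graphs with $n$ vertices are distinguished by one of them.
\end{theo}

As in~\cite{cflx}, we merge many queries into one by a disjoint union, and we
treat bipartite and non-bipartite graphs separately. The proof there relies on
the Lov\'asz Cancellation Law~\cite{lov71}. We instead write an edge as a linear
combination of longer paths. This is the idea of the \emph{connectors} of
Lov\'asz and Szegedy~\cite{ls}; compare also Dvo\v r\'ak's theorem on
$2$-degenerate graphs~\cite{dvo}. The only result on homomorphisms that we quote
is the following.

\begin{theo}[Lov\'asz~\cite{lov67}]\label{thm:lov}
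Any two non-isomorphic graphs are distinguished by some graph.
\end{theo}

We call $F$ \emph{positive} on a class $\cls G$ if $\hom(F,G)>0$ for all
$G\in\cls G$.

\begin{lem}\label{lem:merge}
Let $\cls G$ be finite up to isomorphism, and let $D_0$ be positive on $\cls G$.
Assume that any two non-isomorphic graphs in $\cls G$ are distinguished by a
graph that is positive on $\cls G$. Then a single graph, which is positive on
$\cls G$ and contains $D_0$, distinguishes all these pairs.
\end{lem}

\begin{proof}
Choose positive graphs $D_1,\ldots,D_r$ that together distinguish all the pairs.
For $t\ge1$ the graph $F:=D_0\dotcup tD_1\dotcup\cdots\dotcup t^rD_r$ is
positive on $\cls G$, and for $G\in\cls G$,
\[
\log\hom(F,G)=\sum_{i=0}^r t^i\log\hom(D_i,G).
\]
Non-isomorphic graphs $G$ give different polynomials in $t$. These finitely many
polynomials take pairwise distinct values for all large $t$.
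\end{proof}

\begin{lem}\label{lem:sub}
Let $G$ and $H$ be non-isomorphic and let $N\ge2$ be even. Then $G$ and $H$ are
distinguished by a graph that arises from some graph by replacing every edge by
a path of odd length greater than $N$.
\end{lem}

\begin{proof}
Let $A$ and $A'$ be the adjacency matrices of $G$ and $H$. With $\lambda$
ranging over the non-zero eigenvalues of both matrices, write
\[
x\prod_\lambda\big(1-(x/\lambda)^N\big)=x-\sum_{\ell\in L}c_\ell x^\ell .
\]
Here $L$ is a finite set of odd numbers greater than $N$. This polynomial
vanishes at every eigenvalue of the real symmetric matrices $A$ and $A'$. Hence
$A=\sum_{\ell\in L}c_\ell A^\ell$, and the same holds for~$A'$.

By Theorem~\ref{thm:lov} some $F$ distinguishes $G$ and $H$. For $s:E(F)\to L$
let $F^s$ arise from $F$ by replacing each edge $e$ by a path of length $s(e)$.
We substitute the above sum for $A$ and multiply out. Since the entries of
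$A^\ell$ count walks of length $\ell$, we get
\[
\hom(F,G)=\sum_{f:V(F)\to V(G)}\ \prod_{uv\in E(F)}A_{f(u)f(v)}
=\sum_{s:E(F)\to L}\Big(\prod_{e\in E(F)}c_{s(e)}\Big)\hom(F^s,G).
\]
The same identity, with the same coefficients, holds for $H$. So some $F^s$
distinguishes $G$ and $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ada}]
Among the graphs with $n$ vertices let $\cls G_1$ consist of the bipartite ones
with at least one edge, and $\cls G_2$ of the non-bipartite ones.

Two non-isomorphic members of $\cls G_1$ are distinguished by some graph, by
Theorem~\ref{thm:lov}. That graph maps to one of them, so it is bipartite and
therefore positive on $\cls G_1$. Let $F_1(n)$ be given by
Lemma~\ref{lem:merge} for $\cls G_1$ and $D_0:=K_2$.

Set $N:=2n$. Every $G\in\cls G_2$ has a vertex $x$ on an odd cycle of length at
most $n$. Going once around the cycle and then back and forth along an edge, we
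get closed walks at $x$ of every odd length greater than $N$. Hence $C_{N+1}$ is
positive on $\cls G_2$. So is every graph $F^s$ from Lemma~\ref{lem:sub}: send
all vertices of $F$ to $x$ and each path to such a walk. Let $F_2(n)$ be given
by Lemma~\ref{lem:merge} for $\cls G_2$ and $D_0:=C_{N+1}$.

Now let $G$ have $n$ vertices. If $\hom(F_2(n),G)>0$, then $G\in\cls G_2$,
because $F_2(n)$ contains an odd cycle, and this count determines $G$ up to
isomorphism. Otherwise $G$ is bipartite. If then $\hom(F_1(n),G)>0$, we have
$G\in\cls G_1$, because $F_1(n)$ contains an edge, and this count determines
$G$. If both counts are zero, then $G$ has no edges.
\end{proof}

The property in Theorem~\ref{thm:ada} is decidable for a given pair of graphs,
so $F_1(n)$ and $F_2(n)$ can be computed from $n$ by search.

\section{Conclusions}

Isolated vertices, planarity, and colorability escape finitely many fixed
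homomorphism counts for one and the same reason: the image of a small graph
misses some element of a large set, and this element can be used to exchange odd
and even subsets. The graphs obtained in this way are exponentially larger than
the queries they defeat. It would be interesting to determine the least size of
a pair as in Theorem~\ref{thm:isol} in terms of the size of the queries.

\end{document}
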